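\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\ze{\zeta}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\coef#1{\left\langle#1\right\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Recursive sequences modulo prime powers]
{The exact scope and the optimal degrees of the Krattenthaler--M\"uller
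method for recursive sequences modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and M\"uller obtain congruences modulo powers of a prime $p$
by writing generating functions as polynomials in
$\Phi(z)=\sum_{n\ge0}z^{q^n}$, where $q$ is a power of $p$. We determine
when this is possible, and with which degree. Let $F(z)$ be D-finite, or
let it solve an algebraic differential equation with the uniqueness property
that their method requires. Then $F(z)$ is a polynomial in $\Phi(z)$ modulo
every power of $p$ if, and only if, modulo every power of $p$ it is a
polynomial of degree less than $q$ in the algebraic series $T(z)$ given by
$T-T^q=z$. For all such series and all moduli, we compute the least possible
degree in $\Phi(z)$. This yields the optimal form of their theorems on
non-crossing graphs, Kreweras walks, Fu\ss--Catalan numbers, and blossom
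trees.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this article is to find the exact range of the method of
Krattenthaler and M\"uller \cite{KM} for proving congruences modulo prime
powers, and to replace the degree bounds in their four main theorems by the
true values.

Throughout, $p$ is a prime number, $q=p^h$ with $h\ge1$, and
\[
\Phi(z)=\sum_{n\ge0}z^{q^n}.
\]
We say that $F(z)\in\Z[[z]]$ is a \emph{polynomial in $\Phi(z)$ modulo
$p^\ga$} if it is congruent, coefficient by coefficient, to $P(z,\Phi(z))$
for some $P\in\Z[z,z^{-1}][x]$. We write $d_\ga(F)$ for the least degree in
$x$ of such a $P$, the zero polynomial being given degree $0$.

The method, introduced for $p=2$ by Kauers, Krattenthaler and M\"uller
\cite{KKM}, searches for $P$ by substituting an Ansatz into an algebraic
differential equation for $F(z)$. It is assumed that the equation determines
$F(z)$ uniquely modulo powers of $p$. Theorems~11, 15, 19 and 23 of \cite{KM}
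show, by a separate computation in each case, that the search succeeds for
four families of sequences. Their proofs give $d_\ga\le q\ga-1$ when $\ga$ is
a power of $q$. No general criterion for the existence of $P$ is given, and it
is pointed out in \cite[Sec.~4]{KM} that the search may miss a polynomial
which does exist.

Our criterion involves the series $T(z)\in z\Z[[z]]$ defined by
\[
T(z)-T^q(z)=z,
\]
whose non-zero coefficients are Fu\ss--Catalan numbers. It agrees with
$\Phi(z)$ modulo $p$, but not modulo $p^2$. Consider the following
properties, where polynomials in $T(z)$ again have coefficients in
$\Z[z,z^{-1}]$.
\begin{enumerate}
\item[(A$_\ga$)] $F(z)$ is a polynomial in $\Phi(z)$ modulo $p^\ga$.
\item[(B$_\ga$)] $F(z)$ is a polynomial in $T(z)$ of degree less than $q$
modulo $p^\ga$.
\end{enumerate}
By the substitution $z=t-t^q$, the second property says that, modulo
$p^\ga$, the series $F(t-t^q)$ is a polynomial in $t$ divided by a power of
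$1-t^{q-1}$. It implies the first, and for $\ga\ge2$ it is strictly stronger.
Nevertheless, we prove the following.
\begin{itemize}
\item \emph{Under the uniqueness assumption of the method,
\textup{(A$_\ga$)} and \textup{(B$_\ga$)} are equivalent for each single
$\ga$} (Theorem~\ref{thm:unique}). This leads to a version of the iterative
step of the method which has only $q$ unknowns and never misses a solution.
\item \emph{For every D-finite series, with no uniqueness assumption,
\textup{(A$_\ga$)} holds for all $\ga$ if, and only if, \textup{(B$_\ga$)}
holds for all $\ga$} (Theorem~\ref{thm:Dfinite}). This covers all integer
sequences obeying a linear recurrence with polynomial coefficients. In
particular, it covers algebraic series and diagonals of rational functions.
\end{itemize}
We have not been able to decide whether the second statement extends to
differentially algebraic series which are neither D-finite nor subject to the
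uniqueness assumption.

Whenever (B$_\ga$) holds, Theorem~\ref{thm:degree} gives the \emph{exact
value} of $d_\ga(F)$, which is never larger than $(q-1)\ga$. For the sequences
of \cite{KM}, after the changes of variable made there, the outcome is as
follows (Theorems~\ref{thm:N}, \ref{thm:K}, \ref{thm:FC} and \ref{thm:B}).
\[
\begin{array}{l|l}
\text{sequence}&\text{least degree modulo }p^\ga\\ \hline
\text{non-crossing connected graphs, }q=3&2\ga\\
\text{Kreweras walks, }q=3&2\ga\\
\text{Fu\ss--Catalan numbers, }q=p&(p-1)(\ga-1)+1\\
\text{Fu\ss--Catalan numbers, any }q&\text{the digit formula \eqref{eq:FC}}\\
\text{blossom trees, }q=p\text{ odd}&(p-1)(\ga-1)+2
\end{array}
\]
For non-crossing graphs we also show that no negative powers of $z$ are
needed. This was observed experimentally in the remark following
\cite[Theorem~11]{KM}.

In Section~\ref{sec:Phi} we show that $\Phi(z)$ may be replaced by
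$\Phi(z)+c$ in any congruence. This turns questions about polynomials in
$\Phi(z)$ into questions about functions of a $p$-adic variable $c$. The
functions that we need are expanded in Section~\ref{sec:Teich}, and the degree
formula follows in Section~\ref{sec:degree}. Sections~\ref{sec:unique} and
\ref{sec:Dfinite} contain the two characterisations, and the last two sections
contain the applications.

Several ingredients are classical. The translations come from
Artin--Schreier--Witt theory \cite{Witt}, and our basis $U_n$ is a deformation
of the basis of integer-valued polynomials built from iterated Fermat quotients
\cite[Sec.~II.2]{CC}. For $q=p$, the estimates of Section~\ref{sec:Teich} are
close to Fleck's congruence and to the results of Weisman \cite{Weis} and
Wilson \cite{Wil} on periodic functions. The degree $(p-1)(\ga-1)+1$ also
occurs in the digit extraction polynomials of Chen and Han \cite{CH}. Gessel
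\cite{Ges} treated non-crossing graphs modulo $3$ through an algebraic series
congruent to $\Phi(z)$, and we use his parametrisation. An algebraic basic
series is used for free subgroup numbers in \cite{KM2}.

The approach of Rowland and Yassawi \cite{RY} produces automata for diagonals
of rational functions modulo prime powers; see \cite{Shv} for recent bounds on
their size. It is noted in \cite{KM} that the two approaches overlap without
either containing the other. Theorem~\ref{thm:Dfinite} identifies the diagonals
which can be expressed through $\Phi(z)$ for all moduli.

\section{The $q$-power series $\Phi(z)$ and its translates}
\label{sec:Phi}

Let $\Q_q$ be the unramified extension of $\Q_p$ of degree $h$, let $\Z_q$ be
its ring of integers, and let $v$ be the valuation with $v(p)=1$. We put
$\Omega=\{\ze\in\Z_q:\ze^q=\ze\}$, and we write $\om(c)$ for the element of
$\Omega$ congruent to $c\in\Z_q$ modulo $p$. The digit sums of $n$ in the bases
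$p$ and $q$ are denoted by $s(n)$ and $s_q(n)$, and
\[
\nu(n)=\sum_{i\ge1}\fl{n/q^i}=\frac{n-s_q(n)}{q-1}.
\]
For $n\ge1$, we let $\bar n\in\{1,\dots,q-1\}$ be congruent to $n$ modulo
$q-1$.

Let $\cE$ consist of the series $\sum_{n\in\Z}c_nz^n$ whose coefficients
$c_n\in\Q_q$ are bounded and tend to $0$ as $n\to-\infty$. With
$v(\sum c_nz^n)=\min v(c_n)$, this is a complete valued field with residue
field $\F_q((z))$. Its valuation ring is denoted by $\cO$, and ``$G=H$ modulo
$p^\ga$'' means $v(G-H)\ge\ga$. Inside $\cE$, we define
\[
\cR=\text{closure of }\Q_q[z,z^{-1}],\qquad
\cM=\text{closure of }\cR[\Phi],\qquad
\cS=\sum_{i=0}^{q-1}(\cR\cap\cO)\,T^i.
\]
Since $x-x^q-z$ is irreducible over $\F_q(z)$, we have
\begin{equation}\label{eq:Tindep}
v\bigg(\sum_{i=0}^{q-1}a_iT^i\bigg)=\min_i v(a_i)\qquad(a_i\in\cR).
\end{equation}
Hence $\cS$ is a closed subring of $\cO$. The derivation $\theta=z\,d/dz$ is
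continuous on $\cE$, its constants are the elements of $\Q_q$, and
$\theta\Phi=\sum q^nz^{q^n}$ lies in $\cR$.

Enlarging the coefficients in this way is harmless. Suppose that
$F\in\Z[[z]]$ agrees modulo $p^\ga$ with a polynomial in $\Phi$ or in $T$ over
$\cR\cap\cO$. On applying a $\Z_p$-linear projection $\Z_q\to\Z_p$ to all
coefficients and reducing modulo $p^\ga$, we obtain such a polynomial over
$\Z[z,z^{-1}]$, and no new monomials appear. We shall use this without further
comment.

\begin{lemma}\label{lem:sigma}
For each $c\in\Z_q$ there is an $\cR$-algebra automorphism $\si_c$ of $\cM$
which preserves $v$, commutes with $\theta$, and maps $\Phi$ to $\Phi+c$. We
have $\si_b\si_c=\si_{b+c}$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:transl}
v(P(\Phi+c))=v(P(\Phi))\qquad\text{for }P\in(\cR\cap\cO)[x].
\end{equation}
Indeed, $\si_c$ is then well defined on $\cR[\Phi]$ and extends by continuity,
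and it commutes with $\theta$ because $\theta\Phi\in\cR$.

We write $W(\cdot)$ for the ring of Witt vectors and use the
Dieudonn\'e--Cartier lemma \cite[Ch.~0, Sec.~1.3]{Ill}. If $A$ is a ring
without $p$-torsion, and $\varphi$ is an endomorphism lifting the $p$-th power
map of $A/pA$, then there is a ring homomorphism $\iota:A\to W(A/pA)$,
functorial in $(A,\varphi)$, which lifts reduction modulo $p$ and transforms
$\varphi$ into the Frobenius map.

Take $A=\cO$, with $\varphi$ acting as the Frobenius automorphism on $\Z_q$ and
sending $z$ to $z^p$. Let $\mathbb L$ be an algebraic closure of $\F_q((z))$.
The resulting map $\iota:\cO\to W(\mathbb L)$ preserves $p$-adic valuations,
since it sends units to units. By functoriality, it maps $\Z_q$ isomorphically
onto $W(\F_q)$, and $\cR\cap\cO$ into $W(\F_q(z))$.

An automorphism $g$ of $\mathbb L$ over $\F_q(z)$ acts on $W(\mathbb L)$,
preserving valuations. Since $\Phi-\varphi^h\Phi=z$, the element
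$g\iota(\Phi)-\iota(\Phi)$ is fixed by the $h$-th power of Frobenius. It
therefore equals $\iota(c_g)$ for some $c_g\in\Z_q$, and \eqref{eq:transl}
holds for $c=c_g$. The map $g\mapsto c_g$ is a group homomorphism. Its image
maps onto $\Z_q/p\Z_q$, because the irreducible polynomial $x-x^q-z$ has the
roots $\Phi+a$, $a\in\F_q$. So the image is dense in $\Z_q$, and
\eqref{eq:transl} follows by continuity in $c$.
\end{proof}

Define polynomials with integer coefficients by
\begin{equation}\label{eq:u}
u_0(z,x)=x,\qquad u_{i+1}(z,x)=u_i^q(z,x)-p^{q^i-1}u_i(z^q,x-z).
\end{equation}
If $n=\sum n_iq^i$ is the expansion of $n$ in base $q$, we put
\[
U_n(z,x)=\prod_{i\ge0}u_i^{n_i}(z,x),\qquad V_n(x)=U_n(0,x).
\]
Both are monic of degree $n$ in $x$. If $u_i(z,\Phi+c)=p^{\nu(q^i)}g(z)$ with
$g(z)\in\Z_q[[z]]$, then
\[
u_{i+1}(z,\Phi+c)=p^{\nu(q^{i+1})-1}\big(g^q(z)-g(z^q)\big),
\]
and the last factor is divisible by $p$. As $\nu(n)=\sum n_i\nu(q^i)$, we
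obtain
\begin{equation}\label{eq:Udiv}
v(U_n(z,\Phi+c))\ge\nu(n),\qquad v(V_n(c))\ge\nu(n)\qquad(c\in\Z_q).
\end{equation}

\begin{lemma}\label{lem:Polya}
Let $(Q_n(x))_{n\ge0}$ be one of the sequences $(U_n(z,\Phi+x))_{n\ge0}$ and
$(V_n(x))_{n\ge0}$. Let $f(c)=\sum_{n\ge0}b_nQ_n(c)$, where $b_n\in\cE$ and
$v(b_n)+\nu(n)\to\infty$.
\begin{enumerate}
\item[(i)] We have $\min_{c\in\Z_q}v(f(c))=\min_n\big(v(b_n)+\nu(n)\big)$.
\item[(ii)] The function $f$ agrees on $\Z_q$, modulo $p^\ga$, with a polynomial
over $\cE$ of degree at most $d$ if, and only if, $v(b_n)+\nu(n)\ge\ga$ for all
$n>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of P\'olya \cite[Sec.~II.2]{CC}, a polynomial of degree $n$ over
$\Q_q$ which maps $\Z_q$ into $\Z_q$ has a leading coefficient of valuation at
least $-\nu(n)$. Considering each power of $z$ separately, we see that the same
holds for polynomials over $\cE$ which map $\Z_q$ into $\cO$.

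Let $w$ be the right-hand side in (i), which we may assume to be finite, and let
$n$ be the largest index at which it is attained. By \eqref{eq:Udiv}, we have
$v(f(c))\ge w$. If $v(f(c))\ge w+1$ for all $c$, then the same is true of the
partial sum ending with $b_nQ_n(c)$. This gives $v(b_n)\ge w+1-\nu(n)$, a
contradiction. For (ii), apply (i) to the difference between $f$ and a linear
combination of $Q_0,\dots,Q_d$.
\end{proof}

\begin{proposition}\label{prop:basis}
\textup{(i)} Every $G\in\cM$ has a unique expansion
\begin{equation}\label{eq:expand}
G=\sum_{n\ge0}a_nU_n(z,\Phi),\qquad a_n\in\cR,\quad v(a_n)+\nu(n)\to\infty,
\end{equation}
and $v(G)=\min_n(v(a_n)+\nu(n))$.

\textup{(ii)} An element of $\cM$ fixed by all $\si_c$ lies in $\cR$.

\textup{(iii)} Let $F$ satisfy \textup{(A$_\ga$)}, and let $G\in\cM$ agree with
$F$ modulo $p^\ga$. Then $d_\ga(F)$ is the least degree of a polynomial over
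$\cE$ which agrees on $\Z_q$ with $c\mapsto\si_cG$ modulo $p^\ga$. If $F$ has a
representation with coefficients in $\Z[z]$, then it has one of degree
$d_\ga(F)$ with coefficients in $\Z[z]$.
\end{proposition}

\begin{proof}
For finite sums, the formula for $v(G)$ follows from Lemmas~\ref{lem:sigma} and
\ref{lem:Polya}(i). Since $\cR$ is complete, passing to the closure gives (i).
We then have $\si_cG=\sum a_nU_n(z,\Phi+c)$, so that (ii) follows from
Lemma~\ref{lem:Polya}(ii) with $d=0$.

If $F=P(z,\Phi)$ modulo $p^\ga$, then $\si_cG=P(z,\Phi+c)$ modulo $p^\ga$. So
the least degree $d$ described in (iii) is at most $d_\ga(F)$. Conversely, write
$P=\sum a_nU_n$. The $a_n$ lie in $\Z[z,z^{-1}]$, and in $\Z[z]$ if the
coefficients of $P$ do. By Lemma~\ref{lem:Polya}(ii) and \eqref{eq:Udiv}, the
terms $a_nU_n(z,\Phi)$ with $n>d$ vanish modulo $p^\ga$ and may be dropped.
\end{proof}

\begin{proposition}\label{prop:T}
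\textup{(i)} The series $T$ is a limit of elements of $\Z[z,\Phi]$. In
particular, $\cS\subseteq\cM$, and \textup{(B$_\ga$)} implies
\textup{(A$_\ga$)}. Moreover, $\si_cT$ is the unique root of $x-x^q-z$ in $\cO$
which is congruent to $T+c$ modulo $p$.

\textup{(ii)} An element $G\in\cM\cap\cO$ lies in $\cS+p^\ga\cO$ if, and only
if, $\si_cG=G$ modulo $p^\ga$ for all $c\in p\Z_q$.
\end{proposition}

\begin{proof}
If $X=T$ modulo $p^\be$ with $\be\ge1$, then $z+X^q=T$ modulo $p^{\be+1}$.
Iterating from $X=\Phi$, we obtain the first claim. The description of $\si_cT$
follows from Lemma~\ref{lem:sigma} and Hensel's lemma. It shows that $\si_c$
fixes every element of $\cS$ when $c\in p\Z_q$, which gives one direction of
(ii).

For the other direction, expand $G$ as in \eqref{eq:expand}. Modulo $p$, the
function $c\mapsto\si_cG$ depends only on the residue of $c$ in $\F_q$, so it is
a polynomial of degree less than $q$. By Lemma~\ref{lem:Polya}(ii), $G$ agrees
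modulo $p$ with $\sum_{n<q}a_n\Phi^n$, and hence with
$S=\sum_{n<q}a_nT^n\in\cS$. Now $(G-S)/p$ satisfies the hypothesis with $\ga-1$
in place of $\ga$, and induction finishes the proof.
\end{proof}

In particular, $\Phi$ itself does not satisfy (B$_2$), since
$\si_p\Phi=\Phi+p$.

\section{Polynomial expansion of Teichm\"uller representatives}
\label{sec:Teich}

For $G\in\cS$, the function $c\mapsto\si_cG$ is a polynomial in $\om(c)$. We
therefore expand the powers of $\om(c)$ in the basis $V_n(c)$, and find the
exact valuation of every coefficient. Two auxiliary results are needed.

\begin{lemma}\label{lem:binom}
Let $k\ge0$ and $0\le i\le q-1$, with $k+i\ge1$. Then
\[
v\left(\binom{(k+i)/(1-q)}{k}\right)
=\frac{s(k)+s(i)-s(\overline{k+i})}{p-1}.
\]
\end{lemma}

\begin{proof}
Put $j=\overline{k+i}$ and $\be=(k+i)/(1-q)\in\Z_p$. Then $\be$ arises from
$j+jq+jq^2+\cdots$ by subtracting a non-negative integer, so its digits in base
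$q$ are eventually equal to $j$. Let $\be_m$ be the integer formed by the lowest
$m$ digits. Since $\be-k=i+q\be$, for large $m$ we have
\[
\be_m-k=i+q\be_{m-1},\qquad s(\be_m)=s(\be_{m-1})+s(j).
\]
Legendre's formula shows that $\binom{\be_m}k$ has valuation
\[
\frac{s(k)+s(\be_m-k)-s(\be_m)}{p-1}=\frac{s(k)+s(i)-s(j)}{p-1}.
\]
Now let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:change}
We have $(x^q-x)^k=\sum_{l=0}^kc_{k,l}V_{ql}(x)$ with integers $c_{k,l}$, where
$c_{k,k}=1$ and
\[
v(c_{k,l})\ge1+\frac{s(l)-s(k)}{p-1}\qquad(l<k).
\]
Moreover, $c_{k,l}=0$ unless $k\equiv l\pmod{q-1}$, and $c_{k,0}=0$ for
$k\ge1$.
\end{lemma}

\begin{proof}
Put $y_e=V_{qp^e}(x)$ for $e\ge0$. Then $y_0=x^q-x$, and
$V_{ql}=\prod_e y_e^{l_e}$, where the $l_e$ are the digits of $l$ in base $p$.
By \eqref{eq:u},
\begin{equation}\label{eq:yrel}
y_e^p=\begin{cases}
y_{e+1}+p^{q^i-1}y_{e+1-h},&\text{if $e+1=ih$ for an integer $i\ge1$},\\
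y_{e+1},&\text{otherwise}.
\end{cases}
\end{equation}
Repeated use of \eqref{eq:yrel} turns a monomial of total degree $d$ in the
$y_e$ into an integer combination of the $V_{ql}$ with $s(l)\le d$.

Let $\cF_d$ be the additive group generated by the products $p^t\mathfrak m$,
where $t\ge0$ and $\mathfrak m$ is a monomial in the $y_e$ of total degree at
most $d+(p-1)t$. In an element of $\cF_d$, the coefficient of $V_{ql}$ thus has
valuation at least $(s(l)-d)/(p-1)$. Clearly
$\cF_d\cF_{d'}\subseteq\cF_{d+d'}$ and $p\cF_p\subseteq\cF_1$.

If $y_0^{p^e}\in y_e+p\cF_1$, then
\[
y_0^{p^{e+1}}\in y_e^p+p^2\cF_p\subseteq y_{e+1}+p\cF_1.
\]
So $y_0^{p^e}\in y_e+p\cF_1$ for all $e$. Multiplying according to the digits of
$k$, we get $y_0^k\in V_{qk}+p\cF_{s(k)}$. Together with a comparison of degrees
and leading coefficients, this proves the first assertion. The remaining ones
follow from $V_n(\ze x)=\ze^nV_n(x)$ for $\ze\in\Omega$.
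\end{proof}

\begin{proposition}\label{prop:omega}
There are $\kappa_1,\kappa_2,\ldots\in\Z_p$ with
$v(\kappa_n)=(s(n)-s(\bar n))/(p-1)$ such that
\[
\om^j(c)=\sum_{n\ge1,\ \bar n=j}\kappa_nV_n(c)
\qquad(c\in\Z_q,\ 1\le j\le q-1).
\]
\end{proposition}

\begin{proof}
For $\ze\in\Omega$, let $X_\ze(y)\in\Z_q[[y]]$ be the solution of $X^q-X=y$
with constant term $\ze$. Its derivative is $X_\ze'=1/(qX_\ze^{q-1}-1)$. Given
$c$, put $y=c^q-c\in p\Z_q$. The numbers $X_\ze(y)$ are the $q$ roots of
$x^q-x-y$, and $c$ is the root with $\ze=\om(c)$. Lagrange interpolation at
these roots gives
\[
\om^j(c)=\sum_{\ze\ne0}\ze^jX_\ze'(y)
\bigg(\sum_{i=0}^{q-1}c^iX_\ze^{q-1-i}(y)-1\bigg)
=\sum_{i=0}^{q-1}\sum_{k\ge0}\phi_{i,k}\,c^iy^k,
\]
where
\[
\phi_{i,k}=\sum_{\ze\ne0}\ze^j\operatorname*{Res}_{x=\ze}
\frac{(x^{q-1-i}-\delta_{i,0})\,dx}{(x^q-x)^{k+1}}.
\]
The residue at $\ze$ is $\ze^{-i-k}$ times the residue at $1$. Hence
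$\phi_{i,k}=0$ unless $i+k\equiv j\pmod{q-1}$. In the latter case, the
substitution $x=(1+t)^{1/(q-1)}$ yields
\[
\phi_{i,k}=\coef{t^k}(1+t)^{\be-1}(1+t-\delta_{i,0}),\qquad
\be=\frac{k+i}{1-q},
\]
where $\coef{t^k}$ extracts the coefficient of $t^k$. This equals $\binom\be k$
if $i\ge1$, it equals $(1-q)\binom\be k$ if $i=0<k$, and it vanishes if $i=k=0$.
In the first two cases, Lemma~\ref{lem:binom} gives
\begin{equation}\label{eq:phi}
v(\phi_{i,k})=\frac{s(k)+s(i)-s(j)}{p-1}.
\end{equation}

Now expand $y^k$ by Lemma~\ref{lem:change} and use $c^iV_{ql}(c)=V_{i+ql}(c)$.
Lemma~\ref{lem:Polya}(i) shows that $v(c_{k,l})+\nu(ql)\ge k$, so the resulting
multiple series may be rearranged. For $n=i+ql$, the coefficient of $V_n(c)$ is
\[
\sum_{k\ge l}\phi_{i,k}c_{k,l}.
\]
It vanishes unless $n\ge1$ and $\bar n=j$. If these conditions hold, the term
with $k=l$ has valuation $(s(n)-s(j))/(p-1)$. All other terms have larger
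valuation, by \eqref{eq:phi} and Lemma~\ref{lem:change}.
\end{proof}

\section{The optimal degree}
\label{sec:degree}

Let $G=\sum_{i<q}a_iT^i\in\cS$. By Proposition~\ref{prop:T}(i), the elements
$\si_cG$ are obtained on replacing $T$ by the various roots of $x-x^q-z$, and
they depend only on $\om(c)$. We may therefore write
\begin{equation}\label{eq:Gj}
\si_cG=G+\sum_{j=1}^{q-1}G_j\,\om^j(c),\qquad
G_j=\frac1{q-1}\sum_{\ze\in\Omega\setminus\{0\}}\ze^{-j}(\si_\ze G-G).
\end{equation}
We put $e_j=v(G_j)\in\{0,1,\dots,\infty\}$. These $q-1$ numbers determine the
degree for every modulus.

\begin{theorem}\label{thm:degree}
Let $F\in\Z[[z]]$ agree modulo $p^\ga$ with $G=\sum_{i<q}a_iT^i\in\cS$. Then
$d_\ga(F)$ is the largest $n\ge1$ with
\begin{equation}\label{eq:degree}
\nu(n)+\frac{s(n)-s(\bar n)}{p-1}+e_{\bar n}<\ga,
\end{equation}
and it is $0$ if there is no such $n$. In particular, $d_\ga(F)\le(q-1)\ga$. If
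the $a_i$ contain no negative powers of $z$, then the degree $d_\ga(F)$ is
attained with coefficients in $\Z[z]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:T}(i), $F$ satisfies (A$_\ga$), with coefficients in
$\Z[z]$ under the last hypothesis. Proposition~\ref{prop:omega} gives
\[
\si_cG=G+\sum_{n\ge1}\kappa_nG_{\bar n}V_n(c).
\]
The first and the last assertion now follow from Lemma~\ref{lem:Polya}(ii) and
Proposition~\ref{prop:basis}(iii).

For the upper bound, put
\[
\eta(n)=\frac{s(n)}{p-1}-\frac{s_q(n)}{q-1}
=\sum_{i\ge1,\ h\nmid i}\left\{\frac n{p^i}\right\},
\]
with braces denoting fractional parts. The first expression shows that $\eta(n)$
is the sum of the values of $\eta$ at the base-$q$ digits of $n$. The second
shows that $\eta$ is subadditive. Thus $\eta(n)\ge\eta(s_q(n))$, and iteration
gives $\eta(n)\ge\eta(\bar n)$. The left-hand side of \eqref{eq:degree} equals
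\[
\frac{n-\bar n}{q-1}+\eta(n)-\eta(\bar n)+e_{\bar n}.
\]
Consequently, \eqref{eq:degree} implies
\begin{equation}\label{eq:upper}
n\le\bar n+(q-1)(\ga-1-e_{\bar n}),
\end{equation}
and so $n\le(q-1)\ga$.
\end{proof}

For $q=p$, the degree can be read off directly from the $a_i$.

\begin{corollary}\label{cor:prime}
In Theorem~\textup{\ref{thm:degree}}, let $q=p$. Put
$e=\min_{1\le i<p}v(a_i)$, and let $r$ be the largest index attaining this
minimum. Then
\[
d_\ga(F)=(p-1)(\ga-1-e)+r\qquad\text{if }\ga>e,
\]
and $d_\ga(F)=0$ otherwise.
\end{corollary}

\begin{proof}
The case $\ga\le e$ is clear. Otherwise, we note that $\eta=0$, so that
\eqref{eq:degree} is equivalent to \eqref{eq:upper}. We have
\[
\si_cG-G=\sum_{i=1}^ra_i\big((T+\om(c))^i-T^i\big)\quad\text{modulo }p^{e+1}.
\]
Hence $e_j\ge e$ for all $j$, with equality for $j=r$ and strict inequality for
$j>r$. The largest $n$ satisfying \eqref{eq:upper} therefore has $\bar n=r$.
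\end{proof}

\section{The scope of the method: equations with a unique solution}
\label{sec:unique}

Let $F\in\Z[[z]]$ satisfy
\begin{equation}\label{eq:ADE}
\cP[F]:=\cP(z;F,F',\dots,F^{(r)})=0,
\end{equation}
where $\cP(z;y_0,\dots,y_r)$ is a polynomial over $\Z$. In \cite[Sec.~4]{KM},
the power series solution is required to be unique modulo every power of $p$. We
need only the following weaker condition, which also allows initial values to be
prescribed.
\begin{enumerate}
\item[(U)] For some $n_0$, every series in $F+z^{n_0}\Z[[z]]$ which solves
\eqref{eq:ADE} modulo $p^2$ agrees with $F$ modulo $p^2$.
\end{enumerate}

\begin{theorem}\label{thm:unique}
If $F$ satisfies \eqref{eq:ADE} and \textup{(U)}, then \textup{(A$_\ga$)} and
\textup{(B$_\ga$)} are equivalent for each $\ga\ge1$.
\end{theorem}

\begin{proof}
Let
\[
L=\sum_{i=0}^r\frac{\partial\cP}{\partial y_i}(z;F,\dots,F^{(r)})\,
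\frac{d^i}{dz^i}.
\]
For $G,H\in\cO$ with $G=F$ modulo $p$, and for $\be\ge1$, we have
\begin{equation}\label{eq:Taylor}
\cP[G+p^\be H]=\cP[G]+p^\be LH\quad\text{modulo }p^{\be+1}.
\end{equation}
We claim that $L$ is injective on $\F_q((z))$. Otherwise, taking a coordinate
with respect to a basis of $\F_q$ over $\F_p$, and multiplying by a power of
$z^p$, we find a non-zero element of its kernel in $z^{n_0}\F_p[[z]]$. If
$H\in z^{n_0}\Z[[z]]$ lifts this element, then $F+pH$ contradicts (U). By
\eqref{eq:Taylor} and induction on $\be$, any $G\in\cO$ which agrees with $F$
modulo $p$ and solves \eqref{eq:ADE} modulo $p^\ga$ must therefore agree with
$F$ modulo $p^\ga$.

Now assume (A$_\ga$), and let $G\in\Z[z,z^{-1},\Phi]$ agree with $F$ modulo
$p^\ga$. By Lemma~\ref{lem:sigma}, $\si_cG$ also solves \eqref{eq:ADE} modulo
$p^\ga$. For $c\in p\Z_q$ it agrees with $F$ modulo $p$, and hence modulo
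$p^\ga$. Proposition~\ref{prop:T}(ii) gives (B$_\ga$). The converse is contained
in Proposition~\ref{prop:T}(i).
\end{proof}

\begin{remark}
Theorem~\ref{thm:unique} removes the difficulty described in
\cite[Remark~10]{KM}. Suppose that a polynomial $F_\be=\sum_{i<q}a_iT^i$
congruent to $F$ modulo $p^\be$ has been found, where $\be\ge1$. By the above
proof and \eqref{eq:Tindep}, $F$ is a polynomial in $\Phi$ modulo $p^{\be+1}$
if, and only if,
\[
L\bigg(\sum_{i=0}^{q-1}b_iT^i\bigg)=-p^{-\be}\cP[F_\be]\quad\text{modulo }p
\]
has a solution with $b_i\in\F_p[z,z^{-1}]$. Since $T'=1/(1-qT^{q-1})$ lies in
$\cS$, both sides reduce to polynomials in $T$ of degree less than $q$. By
\eqref{eq:Tindep}, comparing their coefficients loses no solution. Each lifting
step is thus a system of $q$ linear differential equations in $q$ unknowns,
whatever the modulus.
\end{remark}

\section{The scope of the method: linear recurrences}
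\label{sec:Dfinite}

Let $\K$ be a finite extension of $\Q_q$. We indicate extension of scalars to
$\K$ by a subscript. The field $\cE_\K$ carries the valuation
$v(\sum c_nz^n)=\min v(c_n)$. The maps $\si_c$ extend linearly to $\cM_\K$, and
their common fixed ring is $\cR_\K$. An element of $\cE_\K$ is \emph{D-finite}
if its derivatives span a space of finite dimension over $\K(z)$. Sums and
products of D-finite elements are D-finite, by the usual argument
\cite[Sec.~6.4]{Sta}.

The main step is to show that $a\Phi+b$ and $ae^{\la\Phi}$ are not D-finite when
$a,b\in\cR_\K$ and $a,\la\ne0$. We cannot argue directly with gaps, since the
coefficients of $a$ and $b$ may tend to zero arbitrarily slowly. Instead, we
pass to a scale $M$ at which $a$ and $b$ are short. The next lemma provides an
approximate differential equation at every scale, of an order which does not
depend on the scale. The dimension count in its proof is of the kind used by
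Lipshitz \cite{Lip}.

For a power $M$ of $p$, we define the operator $\vartheta=\vartheta_M$ by
\[
\vartheta\Big(\sum c_nz^n\Big)=\sum\fl{n/M}c_nz^n.
\]

\begin{lemma}\label{lem:scale}
Let $G\in\cE_\K$ be non-zero and D-finite, with $v(G)\ge0$. There is an integer
$m\ge2$ with the following property. For every $\ga\ge m$ and every power $M$ of
$p$, there are $A_0,\dots,A_m\in\K[z]$ of degree less than $\ga M$, with
$\min_lv(A_l)=0$, such that
\[
\sum_{l=0}^mA_l\,\vartheta^lG=0\quad\text{modulo }p^\ga.
\]
\end{lemma}

\begin{proof}
Write $g_r\theta^rG=\sum_{i<r}g_i\theta^iG$, with polynomials $g_i$ of degree at
most $e$ and $g_r\ne0$. By induction on $j$, the series $g_r^j\theta^jG$ is a
combination of $G,\dots,\theta^{r-1}G$ with polynomial coefficients of degree at
most $je$. Multiplication by $g_r^J$ then shows that
\begin{equation}\label{eq:rank}
\dim_\K\operatorname{span}\{z^i\theta^jG:0\le i,j\le J\}\le r(e+2)J
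\qquad(J\ge1).
\end{equation}
We take $m=2r(e+2)$.

Let $\tau$ be the shift operator on functions on $\Z$. Then
$(\tau-1)^M=(\tau^M-1)+p\rho$ with $\rho\in\Z[\tau]$. The function
$n\mapsto\fl{n/M}^l$ is annihilated by $(\tau^M-1)^{l+1}$. By the binomial
theorem, it is annihilated modulo $p^\ga$ by $(\tau-1)^{(l+\ga)M}$. Hence it
agrees modulo $p^\ga$, on all of $\Z$, with its Newton interpolation polynomial
$\pi_l$ of degree less than $(l+\ga)M$. It follows that
$\pi_l(\theta)G=\vartheta^lG$ modulo $p^\ga$.

The $(m+1)\ga M$ series $z^i\pi_l(\theta)G$, with $0\le i<\ga M$ and
$0\le l\le m$, lie in the space \eqref{eq:rank} for $J=2\ga M$. This space has
dimension at most $m\ga M$, so the series are linearly dependent. Dividing a
relation by a coefficient of least valuation, we obtain the $A_l$.
\end{proof}

\begin{proposition}\label{prop:notD}
Let $a,b\in\cR_\K$ with $a\ne0$, and let $\la\in\K$ be non-zero with
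$v(\la)\ge2$. Then neither $a\Phi+b$ nor $ae^{\la\Phi}$ is D-finite.
\end{proposition}

\begin{proof}
We may assume that $v(a),v(b)\ge0$. Suppose that one of the two series, say $G$,
is D-finite. Let $m$ be as in Lemma~\ref{lem:scale}, and let $\ga\ge m$. Choose
a power $M$ of $q$ so large that, modulo $p^\ga$, all exponents occurring in $a$
and $b$ lie in $[-M,M]$. The constants implied by $O$-symbols below do not
depend on $\ga$ or $M$.

We have $\Phi(z)=\Phi_0(z)+\Phi(z^M)$ with a polynomial $\Phi_0$ of degree less
than $M$. Thus $G=C_0(z)+C(z)Y(z^M)$, where
\[
\begin{array}{llll}
C_0=b+a\Phi_0,&C=a,&Y=\Phi&\text{in the first case},\\
C_0=0,&C=ae^{\la\Phi_0},&Y=e^{\la\Phi}&\text{in the second case}.
\end{array}
\]
Since $v(\la^k/k!)\ge k$, we have $v(C)=v(a)$, and modulo $p^\ga$ the exponents
in $C_0$ and $C$ lie in $[-M,\ga M]$. Because $\fl{(n+kM)/M}=\fl{n/M}+k$, we
have the Leibniz rule
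\[
\vartheta^l\big(C(z)Y(z^M)\big)
=\sum_{i=0}^l\binom li(\vartheta^{l-i}C)(z)\,(\theta^iY)(z^M).
\]
With the polynomials $A_l$ from Lemma~\ref{lem:scale}, put
\[
B=\sum_{l=0}^mA_l\,\vartheta^lC_0,\qquad
B_i=\sum_{l=i}^m\binom liA_l\,\vartheta^{l-i}C.
\]
The lemma then gives
\begin{equation}\label{eq:rel}
B(z)+\sum_{i=0}^mB_i(z)Y_i(z^M)=0\quad\text{modulo }p^\ga.
\end{equation}
Here $Y_i=\theta^i\Phi$ in the first case. In the second case $B=0$, and we have
divided by the unit $Y(z^M)$, so that $Y_i=e^{-\la\Phi}\theta^ie^{\la\Phi}$.

The $B_i$ arise from the $A_l$ through a triangular matrix with entries of
non-negative valuation and with determinant $C^{m+1}$. By Cramer's rule,
\begin{equation}\label{eq:small}
\min_iv(B_i)\le(m+1)v(a).
\end{equation}
We shall show that $v(B_i)\ge\ga-O(\log\ga)$ for all $i$. For large $\ga$, this
contradicts \eqref{eq:small}.

Modulo $p^\ga$, the exponents in $B$ and in the $B_i$ lie in $I=[-M,2\ga M]$.
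Let $n$ be least with $q^{n-1}>2\ga+1$, so that $n=O(\log\ga)$. Given an integer
$E\ge q^n$, consider the terms of \eqref{eq:rel} with exponents in $EM+I$. The
series $B$ contributes nothing to them, and a monomial $z^{E'}$ of $Y_i(z)$ can
contribute only if $|E'-E|<q^{n-1}$.

In the first case, take $E=q^{n+k}$ for $k=0,\dots,m$. Only $E'=E$ contributes,
and we get
\[
\sum_{i=0}^mq^{(n+k)i}B_i=0\quad\text{modulo }p^\ga\qquad(0\le k\le m).
\]
The determinant of this system is a Vandermonde determinant of valuation $O(n)$.
Hence $v(B_i)\ge\ga-O(n)$.

In the second case, $Y_0=1$ and $Y_{i+1}=\theta Y_i+\la(\theta\Phi)Y_i$. So $Y_i$
is the sum of $(\la\theta\Phi)^i$ and a linear combination of products of fewer
than $i$ series $\theta^j\Phi$. Put
\[
\mu_i=\min\{\ga,v(B_{i+1}),\dots,v(B_m)\}.
\]
By \eqref{eq:rel}, the sum $\sum_{j\le i}B_j(z)Y_j(z^M)$ has valuation at least
$\mu_i$. For $i=0$, this says that $v(B_0)\ge\mu_0$.

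For $i\ge1$, take $E=q^n+q^{n+1}+\dots+q^{n+i-1}$. If $0<|E'-E|<q^{n-1}$, then
$s_q(E')>i$. This is clear for $E'>E$. For $E'<E$, it holds because
$q^n-(E-E')$ lies strictly between $q^{n-1}$ and $q^n$. Such an $E'$ is
therefore not a sum of $i$ or fewer powers of $q$. The number $E$ itself is such
a sum in only one way, up to order. So the only contribution from
$Y_0,\dots,Y_i$ comes from the monomial $z^E$ in $(\la\theta\Phi)^i$, whose
coefficient is
\[
i!\,\la^iq^{n+(n+1)+\dots+(n+i-1)}.
\]
It follows that $v(B_i)\ge\mu_i-O(n)$. Descending induction on $i$ gives
$v(B_i)\ge\ga-O(n)$ for all $i$, as required.
\end{proof}

\begin{theorem}\label{thm:Dfinite}
For a D-finite series $F\in\Z[[z]]$, the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is a polynomial in $\Phi(z)$ modulo every power of $p$;
\item[(ii)] $F$ is a polynomial in $T(z)$ of degree less than $q$ modulo every
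power of $p$;
\item[(iii)] $F\in\cS$.
\end{enumerate}
If they hold, then $d_\ga(F)$ is given for all $\ga$ by
Theorem~\textup{\ref{thm:degree}} with $G=F$.
\end{theorem}

\begin{proof}
Since $\cS$ is closed, (ii) and (iii) are equivalent, and they imply (i) by
Proposition~\ref{prop:T}(i). Assume (i). Then $F$ is a limit of elements of
$\Z[z,z^{-1},\Phi]$. The coefficients in \eqref{eq:expand} depend continuously on
the series, so $F=\sum a_nU_n(z,\Phi)$ with $v(a_n)\ge0$.

The polynomial $u_1(z,\Phi+px)\in\Z[[z]][x]$ is divisible by $p$. By
\eqref{eq:u} and induction, $u_i(z,\Phi+px)$ is divisible by $p^{q^{i-1}}$ for
$i\ge1$. Hence $U_n(z,\Phi+px)$ is divisible by $p^{\fl{n/q}}$. It follows that
$c\mapsto\si_cF$ is given on $p\Z_q$ by a convergent power series in $c$ with
coefficients in $\cM$.

Let $\cV$ be the $\Q_q$-span of the series $\si_bF$, $b\in\Z_q$. By
Lemma~\ref{lem:sigma}, they all satisfy the linear differential equation of $F$.
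So $\cV$ consists of D-finite elements, it has finite dimension, and it is
closed. For every $G\in\cV$, the map $c\mapsto\si_cG$ is again a convergent power
series on $p\Z_q$. Thus $DG=\lim_{c\to0}(\si_cG-G)/c$ defines an endomorphism $D$
of $\cV$. We have $\frac d{dc}\si_cG=\si_cDG$, and therefore
\begin{equation}\label{eq:expD}
\si_cG=\sum_{k\ge0}\frac{c^k}{k!}D^kG\qquad(G\in\cV,\ c\in p\Z_q).
\end{equation}
We claim that $D=0$. In the proof, for $c\in\Z_q$ and $\ze\in\Omega$, we write
$c+\ze=\ze'+r_\ze$ with $\ze'\in\Omega$ and $r_\ze\in p\Z_q$. The map
$\ze\mapsto\ze'$ permutes $\Omega$, whence $\sum_\ze r_\ze=qc$.

Suppose first that $D$ has an eigenvalue $\la\ne0$ in a finite extension $\K$,
with eigenvector $G\in\cV_\K$. By \eqref{eq:expD}, $\si_cG=e^{\la c}G$ for
$c\in p\Z_q$. The product $H=\prod_{\ze\in\Omega}\si_\ze G$ is non-zero and
D-finite, and
\[
\si_cH=\prod_{\ze\in\Omega}e^{\la r_\ze}\si_{\ze'}G=e^{q\la c}H
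\qquad(c\in\Z_q).
\]
Choose a positive integer $t$ with $v(tq\la)\ge2$. Then
$a=H^te^{-tq\la\Phi}\in\cM_\K$ is fixed by all $\si_c$, so it lies in $\cR_\K$.
The D-finite series $H^t=ae^{tq\la\Phi}$ contradicts
Proposition~\ref{prop:notD}.

So $D$ is nilpotent. If $D\ne0$, there is $G\in\cV$ with $DG\ne0$ and $D^2G=0$.
For $c\in p\Z_q$ we then have $\si_cG=G+cDG$ and $\si_cDG=DG$. Put
\[
a=\prod_{\ze\in\Omega}\si_\ze DG,\qquad
H=\sum_{\ze\in\Omega}\si_\ze G\prod_{\xi\in\Omega\setminus\{\ze\}}\si_\xi DG.
\]
For all $c\in\Z_q$ we get $\si_ca=a$ and $\si_cH=H+\sum_\ze r_\ze a=H+qca$. By
Proposition~\ref{prop:basis}(ii), both $a$ and $H-qa\Phi$ lie in $\cR$. Since
$a\ne0$ and $H$ is D-finite, this again contradicts
Proposition~\ref{prop:notD}.

Hence $D=0$. By \eqref{eq:expD}, $F$ is fixed by $\si_c$ for all $c\in p\Z_q$,
and Proposition~\ref{prop:T}(ii) gives (ii).
\end{proof}

\begin{remark}
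Let $q=p$, write $T=\sum t_nz^n$, and let $F=\sum t_n^rz^n$ with $r\ge2$. This
series is D-finite, being a Hadamard product \cite[Sec.~6.4]{Sta}. By
\cite[Corollary~22]{KM}, we have $t_n\equiv1\pmod{p^2}$ if $n$ is a power of $p$,
and $p\mid t_n$ otherwise. So $F=\Phi$ modulo $p^2$, and $F$ satisfies (A$_2$)
but not (B$_2$). Thus Theorem~\ref{thm:Dfinite}, unlike
Theorem~\ref{thm:unique}, cannot hold for each modulus separately. It also
follows that (A$_\ga$) fails for this series when $\ga$ is large. For $p=2$, this
applies to the squares and all higher powers of the Catalan numbers.
\end{remark}

\section{Non-crossing graphs and Kreweras walks modulo $3$-powers}

In this section $q=p=3$. Let $N(z)=\sum_{n\ge1}N_nz^n$, where $N_n$ counts the
non-crossing connected graphs on $n$ vertices. The following result sharpens
\cite[Theorem~11]{KM} and confirms the remark after it.

\begin{theorem}\label{thm:N}
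For every $\ga\ge1$, the series $N(z)$ is congruent modulo $3^\ga$ to a
polynomial in $\Phi(z)$ of degree $2\ga$ with coefficients in $\Z[z]$. No smaller
degree is possible, even with coefficients in $\Z[z,z^{-1}]$.
\end{theorem}

\begin{proof}
By \cite[proof of Theorem~2]{Ges}, we have $N=A-2A^2$, where $A\in z\Z[[z]]$
satisfies $A-3A^2+2A^3=z$. Modulo $3$, this is the equation of $T$, so $A=T$
modulo $3$. The elements of $\cS$ whose coefficients $a_i$ contain no negative
powers of $z$ form a $3$-adically complete ring. The derivative of $x-3x^2+2x^3$
is $1$ modulo $3$. By Hensel's lemma, this ring contains a solution congruent to
$T$, and by uniqueness in $\cO$ that solution is $A$. So the ring also contains
$N$. Since $N=T+T^2$ modulo $3$, Theorem~\ref{thm:degree} and
Corollary~\ref{cor:prime} apply with $e=0$ and $r=2$.
\end{proof}

For odd $k\ge3$, the generating function for blossom trees is
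\[
B_k(z)=\frac{k+1}2+\sum_{n\ge1}\frac{k+1}{n((k-1)n+2)}\binom{kn}{n-1}z^n.
\]
Let $f_k(z)=1+\sum_{n\ge1}\frac1n\binom{kn}{n-1}z^n$ be the Fu\ss--Catalan series,
defined for all $k\ge2$, which satisfies $f_k=1+zf_k^k$. According to
\cite[Lemma~27]{KM},
\begin{equation}\label{eq:blossom}
B_k=f_k\Big(k-\frac{k-1}2f_k\Big).
\end{equation}
A comparison of coefficients shows that the generating function for Kreweras
walks is
\[
K(z)=\sum_{n\ge0}\frac{4^n}{(n+1)(2n+1)}\binom{3n}nz^n=\frac12B_3(4z).
\]

\begin{theorem}\label{thm:K}
For every $\ga\ge1$, the least degree of a polynomial in $\Phi(z^{1/2})$ over
$\Z[z^{1/2},z^{-1/2}]$ which agrees with $K(z)$ modulo $3^\ga$ is $2\ga$.
\end{theorem}

\begin{proof}
The series $Y=zf_3(4z^2)$ satisfies $Y-4Y^3=z$. As in the preceding proof,
$Y\in\cS$ and $Y=T$ modulo $3$. By \eqref{eq:blossom}, the series
$K(z^2)=Y(3z-Y)/(2z^2)$ lies in $\cS$, and it equals $z^{-2}T^2$ modulo $3$. Now
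apply Corollary~\ref{cor:prime}.
\end{proof}

For example, the polynomials of degree $8$ for the modulus $27$ in
\cite[Theorems~12 and 16]{KM} can be reduced to degree $6$, and no further.

\section{Fu\ss--Catalan numbers and blossom trees modulo $p$-powers}

We return to an arbitrary prime power $q=p^h$. We have $f_q(z^{q-1})=T(z)/z$, so
the least degree that is possible in \cite[Theorem~19]{KM} is $d_\ga(T)$.

\begin{theorem}\label{thm:FC}
Put $\varepsilon(1)=0$, and $\varepsilon(j)=h-v(j)$ for $2\le j\le q-1$. For
every $\ga\ge1$, the least degree of a polynomial in $\Phi(z^{1/(q-1)})$ over
$\Z[z^{\pm1/(q-1)}]$ which agrees with $f_q(z)$ modulo $p^\ga$ is
\begin{equation}\label{eq:FC}
\max\left\{n\ge1:\
\nu(n)+\frac{s(n)-s(\bar n)}{p-1}+\varepsilon(\bar n)<\ga\right\}.
\end{equation}
This is at most $(q-1)(\ga-1)+1$. Equality holds if $q=p$, and also whenever
$(q-1)(\ga-1)+1$ is a power of $q$.
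\end{theorem}

\begin{proof}
To obtain \eqref{eq:FC} from Theorem~\ref{thm:degree}, we must show that
$e_j=\varepsilon(j)$ for $G=T$. Since $\si_cT=T+\om(c)$ modulo $p$, we have
$e_1=0$. We may now assume that $q>2$. The roots of $x-x^q-z$ then add up to $0$,
so \eqref{eq:Gj} gives $G_{q-1}=-qT/(q-1)$, and $e_{q-1}=h$.

Let $X(z)=\sum x_kz^k$ be the solution of $X-X^q=z$ with constant term $1$. With
$X^{q-1}=1+t$, the equation becomes $t=-z(1+t)^{1/(1-q)}$. Lagrange inversion
\cite[Sec.~5.4]{Sta} yields
\[
x_k=\frac{(-1)^k}{1-qk}\binom{(k+q-2)/(1-q)}{k}.
\]
For $\ze\in\Omega\setminus\{0\}$ we have $\si_\ze T=\ze X(z/\ze)$. Hence, for
$2\le j\le q-2$, the series $G_j$ is the sum of the terms $x_kz^k$ with $k\ge1$
and $\bar k=q-j$. For these $k$, Lemma~\ref{lem:binom} with $i=q-2$ gives
\[
(p-1)\,v(x_k)=s(k)+s(q-2)-s(q-1-j)=s(k)+s(j)-1.
\]
Subadditivity of $s$ gives $s(k)\ge s(s_q(k))$, and so $s(k)\ge s(\bar k)$. The
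minimum is therefore attained at $k=q-j$, and
\[
e_j=\frac{s(q-j)+s(j)-1}{p-1}=v\left(\binom qj\right)=h-v(j).
\]

The upper bound follows from \eqref{eq:upper}, since $\varepsilon(j)\ge1$ for
$j\ge2$. In the two cases of equality, the expression in \eqref{eq:FC} takes the
value $\ga-1$ at $n=(q-1)(\ga-1)+1$.
\end{proof}

For $h\ge2$, the degree need not be linear in $\ga$. For $q=4$ and
$\ga=1,\dots,8$, formula \eqref{eq:FC} gives
\[
1,\ 4,\ 4,\ 10,\ 10,\ 16,\ 16,\ 19.
\]

\begin{remark}
The restriction in \cite{KM} to parameters $k$ which are powers of $p$ is
necessary, even modulo $p$. Indeed, for $m\ge1$, the series $1/f_k(z^m)$ is a
root of $x^{k-1}(x-1)+z^m$. This polynomial is irreducible over $\F_q$, by
Eisenstein's criterion at the prime $x-1$. So $f_k(z^m)$ has degree $k$ over
$\F_q(z)$. On the other hand, for $r\ge1$, the series $\Phi(z^r)$ generates a
Galois extension of $\F_q(z)$ whose group embeds in the additive group of $\F_q$.
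Thus $f_k(z^m)$ can be a polynomial in $\Phi(z^r)$ modulo $p$ only if $k$ divides
$q$.
\end{remark}

We conclude with the optimal form of \cite[Theorem~23]{KM}.

\begin{theorem}\label{thm:B}
Let $q=p$ be odd. For every $\ga\ge1$, the least degree of a polynomial in
$\Phi(z^{1/(p-1)})$ over $\Z[z^{\pm1/(p-1)}]$ which agrees with $B_p(z)$ modulo
$p^\ga$ is $(p-1)(\ga-1)+2$.
\end{theorem}

\begin{proof}
By \eqref{eq:blossom}, we have
$B_p(z^{p-1})=pz^{-1}T-\frac{p-1}2z^{-2}T^2$. Corollary~\ref{cor:prime} applies
with $e=0$ and $r=2$.
\end{proof}

For $q=p$ and $\ga=2$, Theorems~\ref{thm:FC} and \ref{thm:B} give the degrees $p$
and $p+1$. The explicit formulae in \cite[Corollary~21 and Theorem~25]{KM} have
exactly these degrees, and are therefore optimal.

\end{document}
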